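\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\lc}{\mathcal C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bJ}{\mathbb J}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\uout}{u^{\rm out}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\title{Death-Births and Handleslides in Floer-Novikov Theory:\\
Gluing by a Boundary Value Problem on the Neck.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Part II of Y.-J. Lee's work on Reidemeister torsion in Floer-Novikov theory. The theorem describes the ends of the parameterized moduli spaces of flow lines and closed orbits, determines their signs, and provides perturbations on finite covers. We treat the passage near a degenerate rest point as a boundary value problem of unknown length and control it by one linear estimate. This replaces the pregluing, the polynomial weights, the obstruction space and the surjectivity argument of the original. The signs reduce to ordinary linear gluing. Three details of the printed statement are amended.
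\end{abstract}

\tableofcontents

\section{Overview.}

In \cite{L1,L2}, Lee multiplies the torsion of the Floer-Novikov complex by a zeta function counting perturbed pseudo-holomorphic tori, and shows that the product $I_F$ is an invariant. Part I reduces the invariance to a description of the bifurcations in a one-parameter family. That description is the main theorem of Part II, and we prove it here by a shorter route.

The prefixes I. and II. refer to the two parts. We use the properties of admissible homotopies listed in \S\ref{sec:adm}, which come from Part I, and no result of Part II.

\subsection{A Brief Summary.}

\begin{theorem}
Let $(J^\Lambda,X^\Lambda)$ be an admissible homotopy between regular pairs, parameterized by a compact interval $\Lambda$.
\begin{description}
\item[(1) {\sc (Corner structure: RHFS2c, RHFS3c)}] The compactified one-dimensional parameterized moduli spaces of flow lines and of closed orbits are locally manifolds with boundary along the strata $\bJ$, $\bT_{db}$ and $\bT_{hs-s}$.
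\item[(2) {\sc (Orientation: RHFS4)}] They carry coherent, respectively grading-compatible, orientations, and these strata have the signs given in Proposition~\ref{signs}.
\item[(3) {\sc (Nonequivariant perturbations: NEP)}] Near a type II handleslide, the lift of the family to any finite cover of the loop space can be perturbed to be regular below any given energy, in the sense of Proposition~\ref{nep}.
\end{description}
\end{theorem}

The labels are those of Part I. We take them to mean the explicit statements by which Part II verifies them (Propositions II.2.1, II.5.1, II.6.1.1, II.6.1.2 and \S II.7.3), and we restate each one where it is proved. Item (1) consists of Propositions~\ref{death}, \ref{birth} and~\ref{slide}.

What we prove differs from the printed statements in three details.
\begin{itemize}
\item Part II normalizes the short flow line born at each degenerate point $y$ to have sign $\epsilon_y=1$. Our formulae contain $\epsilon_y$ and hold without this normalization. The normalization is possible on every subinterval with one death-birth, but we do not claim it along a closed curve of rest points (Remark~\ref{rem:eps}).
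\item Our two formulae for flow lines broken at a handleslide differ from Lemma II.7.3.2 by an overall sign. This change is needed for consistency with Lemmas II.7.3.3 and II.7.3.5 (Remark~\ref{rem:sign}).
\item In (3) we obtain regularity of the perturbed closed orbits except for even covers at period-doubling points, an exception that \S II.6.3 does not make. Period doubling is stable under perturbation, and it leaves the zeta function unchanged \cite{H}.
\end{itemize}

\subsection{Admissible Homotopies.}\label{sec:adm}

Let $T_f\to S^1$ be the mapping torus of a symplectomorphism of a closed manifold, and let $\lc$ be a component of its space of sections, which we call loops. The smooth family $(J_\lambda,X_\lambda)$ defines the vector field $\V_\lambda(z)=J_\lambda(\partial_tz-X_\lambda(z))$, which is $L^2$-dual to a closed action 1-form on $\lc$. We study nonconstant solutions of
\[
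w'+\V_\lambda(w)=0,\qquad {}'=\partial_s,
\]
modulo translation. A solution is a \emph{flow line} if it joins two rest points, and a \emph{closed orbit} if it is periodic. Its \emph{energy} is the drop in action along it. The truncation by weight in Part I bounds the energy, and we fix an energy bound $\Re$ throughout.

Write $D_w$ for the linearized operator, $Y=\partial_\lambda\V_\lambda(w)$, and $\hat D_w(\xi,\alpha)=D_w\xi+\alpha Y$. The \emph{index} of $w$ is that of $D_w$. A \emph{handleslide} is a flow line of index $0$ between nondegenerate rest points. It has \emph{type II} if these points coincide.

A sequence converges to a broken solution in the \emph{chain topology} if suitable translates converge to the components on compact sets, and the remaining parts stay in arbitrarily small neighborhoods of the rest points.

We always place the bifurcation under study at $\lambda=0$, and fix $\delta>0$ so that all nonzero eigenvalues of the Hessians there have modulus greater than $4\delta$. Admissibility provides the following four facts.

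\medskip\noindent{\bf (A1)} There are finitely many degenerate rest points, at distinct interior values of $\lambda$. At such a point $y$, the kernel of the Hessian is spanned by a unit vector $e$, and
\[
C_1=\langle\partial_\lambda\V,e\rangle\neq0,\qquad C_2=\tfrac12\langle d^2\V(e,e),e\rangle\neq0.
\]

\medskip
Reversing $\lambda$ or $e$ if necessary, we assume $C_1,C_2>0$. By Lyapunov-Schmidt reduction there is then no rest point near $y$ for $\lambda>0$, the \emph{death side}. For $\lambda<0$ there are two, $y_{\lambda\pm}$. Their $e$-coordinates are asymptotic to $\mp(-C_1\lambda/C_2)^{1/2}$, and the small eigenvalues of their Hessians have sign $\mp$. They form branches $\mathbf y_\pm$, and we put $y_{0\pm}=y$ and $\ind_-y=\ind\mathbf y_-$.

An end of a flow line at $y$ is \emph{slow} if the line is regarded as arriving at $\mathbf y_-$ or leaving $\mathbf y_+$. It is \emph{fast} in the other two cases.

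\medskip\noindent{\bf (A2)} There are finitely many handleslides. They lie at distinct interior values of $\lambda$, other than those in (A1). The parameterized spaces of index $1$ flow lines between two branches, and of index $0$ closed orbits, are compactified in the chain topology by finitely many points of the following kinds.
\begin{itemize}
\item $\bJ_P,\bJ_O$: unbroken solutions over an end of $\Lambda$, or over the end of a branch $\mathbf y_\pm$. The constant $y$ counts as a flow line from $\mathbf y_+$ to $\mathbf y_-$.
\item $\bT_{P,db},\bT_{O,db}$: chains $\{u_0,\dots,u_{k+1}\}$ with nondegenerate outer ends, or cyclic chains $\{u_1,\dots,u_k\}$, broken at $y$, with all ends at $y$ slow.
\item $\bT_{P,hs-s},\bT_{O,hs-s}$: a handleslide preceded or followed by a flow line of index $1$, or a type II handleslide closed up.
\item Chains with several handleslides. The theorem says nothing about these.
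\end{itemize}

\noindent{\bf (A3)} For a handleslide $u$, the operator $\hat D_u$ is onto. For every other nonconstant flow line $u$ occurring in (A2), $D_u$ is onto with kernel $\R u'$. At a slow end, $D_u$ acts on sections allowed to grow like $e^{\delta|s|}$, and $u$ does not converge exponentially. At a fast end, it acts on sections that decay like $e^{-\delta|s|}$. The closed orbits over $\partial\Lambda$ are nondegenerate.

\medskip\noindent{\bf (A4)} Away from the death-births, no solution has negative index. No $J_\lambda$-holomorphic sphere in a fiber of $T_f$ has negative Chern number. Those of Chern number zero miss the rest points, the flow lines of index $\le1$ and the closed orbits of index $0$.

\medskip
Part I also puts $\V_\lambda$ into a normal form near $y$, which we do not need. Over $\partial\Lambda$, item (1) of the theorem is the implicit function theorem, so we say no more about that case.

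\subsection{The Method and Earlier Work.}

Along $e$, the flow near $y$ is modeled on $b'=-\lambda-b^2$, so a passage takes time of order $\lambda^{-1/2}$. Part II follows this slow motion with a reparameterized pregluing and norms adapted to it.

We never estimate the passage time. We prescribe part of the boundary values of the neck and let its length be an unknown. Two necks are compared twice, once aligned at the entrance and once at the exit, in a norm that permits exponential growth. The two alignments differ by a displacement along the trajectory. That displacement lies in a cone about $e$, and our linear estimate tolerates such boundary errors. It follows that the two ends of the neck decouple as $\lambda\to0$. One contraction then gives existence and uniqueness of the glued solution.

The ingredients have a long history.
\begin{itemize}
\item For ordinary differential equations, this boundary value problem is due to Shilnikov \cite{Sh}. Deng \cite{De} used it at a saddle-node.
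\item Truncating the nonlinearity and contracting in a space of growing functions is the standard construction of center manifolds \cite{VG}.
\item Matching necks with compact pieces through spectral projections is the approach of Kronheimer and Mrowka \cite{KM}; see also \cite{Si}. Our space of perturbations in Section~\ref{sec:hs} is modeled on theirs.
\item The generic conditions in that section are the nonresonance and no-flip conditions of homoclinic bifurcation theory \cite{HS}.
\end{itemize}
Bifurcation analysis in Floer theory was outlined by Floer \cite{F}, and Sullivan \cite{Su} avoided death-births by stabilization in the exact case. The finite-dimensional model for the theorem, including the use of finite covers, is due to Hutchings \cite{H}. Antony \cite{A} constructs the short flow line in finite dimensions by an adiabatic limit.

\section{Gluing at Deaths I: Flows near a Rest Point.}

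This section contains all the estimates needed for gluing.

\subsection{Statement of the Gluing Theorem.}

\begin{proposition}\label{death}
Let $\mathbf u$ be a point of $\bT_{P,db}$ or $\bT_{O,db}$. Then $\lambda$ maps a neighborhood of $\mathbf u$ in the compactified moduli space homeomorphically onto an interval $[0,\lambda_0)$.
\end{proposition}

The proof is completed in Section~\ref{sec:match}.

\subsection{The Basic Estimate.}

Let $H_k=L^2_k(S^1,\R^{2n})$. For an interval $I$ put
\[
E(I)=L^2(I,H_4)\cap L^2_1(I,H_3),\qquad F(I)=L^2(I,H_3).
\]
Elements of $E(I)$ are continuous paths in $H_{7/2}$. All end values in $H_{7/2}$ occur, and paths with a common end value can be concatenated. Since $H_3$ is an algebra, $w\mapsto w'+\V_\lambda(w)$ is in charts a smooth map $E(I)\to F(I)$ for compact $I$. By elliptic regularity, solutions are smooth in the interior, and their convergence in $E$ implies smooth convergence there. For the same reason, kernels and cokernels are the same as in the usual $L^p_1$ setting.

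In a unitary chart at $y$ the equation reads
\begin{equation}\label{local}
\zeta'+A\zeta+n_\lambda(\zeta)=0,\qquad n_\lambda(\zeta)=Q_\lambda(\zeta)\partial_t\zeta+g_\lambda(\zeta).
\end{equation}
Here $A$ is the self-adjoint Hessian, $Q$ and $g$ are smooth $H_3$-valued functions of $(\lambda,\zeta)\in\R\times H_3$, and $Q_0,g_0,dg_0$ vanish at $0$.

Let $P^+,P^0,P^-$ be the projections onto the positive, zero and negative eigenspaces of $A$. We write $\xi=be+c$ with $c\perp e$, and call $b$ the \emph{$b$-component} of $\xi$. We use the $H_{7/2}$ norm $\|\xi\|=\|(1+|A|)^{7/2}\xi\|_{L^2}$. With $I_s=I\cap[s-1,s+1]$, put
\[
|\xi|_s=\sup_{I_s}\|\xi\|+\|\xi\|_{L^2(I_s,H_4)},\qquad [\eta]_s=\|\eta\|_{F(I_s)}.
\]
For a weight $\rho$, put $|\xi|_\rho=\sup_s\rho(s)|\xi|_s$ and $[\eta]_\rho=\sup_s\rho(s)[\eta]_s$. For small $\zeta$,
\begin{equation}\label{quad}
[n_\lambda(\zeta)]_s\le C(|\lambda|+|\zeta|_s^2),\qquad
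[dn_\lambda(\zeta)\xi]_s\le C(|\lambda|+|\zeta|_s)|\xi|_s,
\end{equation}
and $dn_\lambda(\zeta)$ is continuous in $(\lambda,\zeta)$ for these norms.

Below, $I$ is a closed interval of length at least $1$ with end points $s_-<s_+$. These may be infinite, and conditions or terms at an infinite end point are omitted. Constants never depend on $I$.

\begin{lemma}\label{basic}
For each $K\ge0$ there are $\kappa,C>0$ with the following property. Let $s_0\in I$ and $\rho=e^{-\theta|s-s_0|}$, where $\theta\in\{\delta,2\delta\}$. Suppose that $\xi=be+c$ satisfies $|\xi|_\rho<\infty$ and
\[
[\xi'+A\xi-\eta]_s\le\kappa|\xi|_s\quad(s\in I),\qquad
\|P^\mp\xi(s_\pm)\|\le K|b(s_\pm)|+r_\pm.
\]
Then
\[
|\xi|_\rho\le C\big(|b(s_0)|+\rho(s_-)r_-+\rho(s_+)r_++[\eta]_\rho\big).
\]
\end{lemma}

\begin{proof}
Put $f=\xi'+A\xi$. In an eigenbasis of $A$, the equation for $c$ splits into scalar equations $x'+\mu x=f_\mu$. Solve these forward from $s_-$ if $\mu>0$, and backward from $s_+$ if $\mu<0$. The convolution that results has norm at most $|\mu|^{-1}$ from $L^2$ to $L^2$, and at most $|\mu|^{-1/2}$ from $L^2$ to $L^\infty$. Splitting $f$ into pieces supported in unit intervals, we get
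\begin{equation}\label{green}
|c|_s\le C\Big(e^{-4\delta(s-s_-)}\|P^+\xi(s_-)\|+e^{-4\delta(s_+-s)}\|P^-\xi(s_+)\|
+\sum_{j\in\mathbb Z}e^{-4\delta|s-j|}[f]_j\Big).
\end{equation}
Integrating $b'=\langle f,e\rangle$ from $s_0$ gives $|be|_\rho\le C(|b(s_0)|+[f]_\rho)$. This also bounds the terms $K\rho(s_\pm)|b(s_\pm)|$ that enter \eqref{green} through the boundary hypothesis. Hence the asserted inequality holds with $f$ in place of $\eta$. Finally $[f]_\rho\le[\eta]_\rho+\kappa|\xi|_\rho$, and the last term is absorbed when $\kappa$ is small.
\end{proof}

Say that $\xi$ satisfies the \emph{cone condition} if $\|P^\mp\xi(s_\pm)\|\le|b(s_\pm)|$ at the finite end points. Let $K_1$ be the constant $C$ for $K=1$. Since $s_0$ is arbitrary, the lemma has the following consequence.
\begin{equation}\label{cone}
\begin{gathered}
\text{If $\eta=0$ and the cone condition holds, then $|\xi|_s\le K_1|b(s)|$ for all $s$,}\\
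\text{and $b$ has no zero unless $\xi=0$.}
\end{gathered}
\end{equation}

\subsection{Small Solutions.}

Fix a small $\epsilon>0$, let $|\lambda|\le\epsilon^2$, and put $\bar b=\max(-\epsilon,\min(b,\epsilon))$. A \emph{small solution} is a solution $\zeta=be+c$ of the truncated equation
\[
\zeta'+A\zeta+n_\lambda(\bar be+c)=0
\]
with $|c|_s\le\epsilon$ for all $s$. It solves \eqref{local} wherever $|b|\le\epsilon$.

By \eqref{quad}, the difference of two small solutions satisfies the differential inequality of Lemma~\ref{basic} with $\kappa=O(\epsilon)$. The term $\eta$ is zero if the two values of $\lambda$ agree, and is bounded by a multiple of their difference otherwise. We take $\epsilon$ so small that the lemma applies for $K=0,1,K_1$.

\begin{lemma}\label{exist}
There is $\epsilon_1>0$ with the following property. Prescribe $b(s_0)\in\R$, and prescribe $P^\mp\zeta(s_\pm)$ of norm at most $\epsilon_1$. Then exactly one small solution on $I$ has these values. It depends continuously on them, on $\lambda$, and on the finite end points.
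\end{lemma}

\begin{proof}
Send $\zeta$ to the solution of $\xi'+A\xi=-n_\lambda(\bar be+c)$ with the prescribed values. The right side has $[\,\cdot\,]_s\le C\epsilon^2$. By \eqref{green}, the map therefore preserves the condition $|c|_s\le\epsilon$ if $\epsilon_1/\epsilon$ is small. By Lemma~\ref{basic} it is a contraction for $|\cdot|_\rho$. Continuity follows from the same lemma, after rescaling $s$ if the end points move.
\end{proof}

\begin{lemma}\label{slow}
Let $\zeta$ be a small solution with $|b|\le\epsilon$, and put $d(s)=e^{-\delta\,{\rm dist}(s,\partial I)}$. Then
\begin{equation}\label{scalar}
|\zeta|_s\le C(|b(s)|+|\lambda|+d(s)),\qquad
b'=-C_1\lambda-C_2b^2+O(\epsilon)(|\lambda|+b^2+d^2).
\end{equation}
Far out on a slow end $s\to\pm\infty$ we have $\pm b>0$ and $b'<0$, and both $\|c\|/|b|$ and $\|c'\|/|b'|$ tend to $0$.
\end{lemma}

\begin{proof}
Lemma~\ref{basic} with $\theta=\delta$ and $\eta=-n_\lambda(0)$ gives $|\zeta|_\rho\le C(|b|+|\lambda|+d)(s_0)$. This is the first estimate. Inserting it in \eqref{quad} and \eqref{green} gives $\|c(s_0)\|\le C(b^2+|\lambda|+d^2)(s_0)$. The Taylor expansion of $b'=-\langle n_\lambda(\zeta),e\rangle$ now gives the second estimate.

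Consider a slow end on $[0,\infty)$, where $\lambda=0$. It does not converge exponentially, so $|b|>d$ at some time. Wherever $|b|>d$ we have $b'=-(C_2+O(\epsilon))b^2$, so $|b|/d$ increases. The inequality therefore persists. Since $b\to0$, it follows that $b>0$ and that $-b'$ is comparable to $s^{-2}$.

Now apply Lemma~\ref{basic} and \eqref{green} to $\zeta'$ on $[s_1,\infty)$. They give
\[
\|c'(s)\|\le C\kappa|b'(s)|+Ce^{-\delta(s-s_1)},
\]
where $\kappa\to0$ as $s_1\to\infty$. Hence $\|c'\|/|b'|\to0$, and by integration $\|c\|/|b|\to0$. The case $s\to-\infty$ is symmetric.
\end{proof}

\subsection{The Neck.}

Cut each component of $\mathbf u$ near both of its ends, so far out that $|\zeta|_s\le\epsilon_1/2$ on the tails. At slow ends require also $\|c\|\le|b|/2$, $\|c'\|\le|b'|/2$ and $b'<0$. At a given break, let $\uin$ on $[0,\infty)$ and $\uout$ on $(-\infty,0]$ be the two tails.

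A \emph{neck} is a small solution on an interval $[0,T]$ with $T\ge3$. Its \emph{data} and its \emph{output} are
\[
(p,q)=\big((P^++P^0)\zeta(0),\,(P^-+P^0)\zeta(T)\big),\qquad
\Phi=\big(P^-\zeta(0),\,P^+\zeta(T)\big).
\]
Let $(p_0,q_0)$ be the data read off from $\uin(0)$ and $\uout(0)$. For nearby data, the $b$-components satisfy $b_p>0>b_q$.

By the contraction argument of Lemma~\ref{exist}, the linearized equation along $\uin$ has exactly one solution $\xi_0=O(e^{\delta s})$ with a given value of $(P^++P^0)\xi_0(0)$. Let $L^{\rm in}$ map this value to $P^-\xi_0(0)$. Define $L^{\rm out}$ symmetrically.

\begin{proposition}\label{neck}
Let $(\lambda,p,q)$ be close to $(0,p_0,q_0)$.
\begin{description}
\item[(a)] A neck with data $(p,q)$ exists if and only if $\lambda>0$. The neck and its length are unique and depend continuously on $(\lambda,p,q)$. It solves \eqref{local}.
\item[(b)] As $(\lambda,p,q)\to(0,p_0,q_0)$, the length tends to $\infty$ and the neck converges to $\{\uin,\uout\}$ in the chain topology.
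\item[(c)] In the same limit, the outputs of two necks with the same $\lambda$ differ by
\[
\Delta\Phi=(L^{\rm in}\Delta p,\,L^{\rm out}\Delta q)+o(\|\Delta p\|+\|\Delta q\|).
\]
\end{description}
\end{proposition}

\begin{proof}
{\sc Step 1.} \emph{Necks require $\lambda>0$ and are long.} If $\lambda\le0$, then $\zeta-y_{\lambda-}$ satisfies the cone condition and its $b$-component changes sign. This contradicts \eqref{cone}. If $\lambda>0$, apply Lemma~\ref{basic} to $\zeta$, with $K=1$, $\eta=-n_\lambda(0)$, and $s_0$ a zero of $b$. It gives $b_p\le C\lambda e^{\delta s_0}$, so $T\to\infty$ as $\lambda\to0$.

\smallskip\noindent
{\sc Step 2.} \emph{Necks are monotone.} Lemma~\ref{basic} with $s_0=0$ gives
\[
|\zeta-\uin|_s\le Ce^{\delta s}(|\lambda|+\|p-p_0\|)+Ce^{-\delta(T-s)},
\]
and there is a symmetric estimate at the exit. So the neck converges to the tails on bounded intervals. In particular $\|c'\|<-b'$ at $s=1$ and at $s=T-1$. For small $h>0$, the difference $\zeta(\cdot+h)-\zeta$ therefore satisfies the cone condition on $[1,T-1]$. By \eqref{cone},
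\begin{equation}\label{mono}
b\text{ is strictly decreasing},\qquad
\|\zeta(s)-\zeta(\tilde s)\|\le K_1|b(s)-b(\tilde s)|\qquad\text{on }[1,T-1].
\end{equation}
Thus $|b|\le\epsilon$, and $\zeta$ solves \eqref{local}. Monotonicity and \eqref{scalar} show that $\zeta$ is uniformly small far from the two ends. This proves (b).

\smallskip\noindent
{\sc Step 3.} \emph{Existence.} Let $\lambda>0$. Let $\zeta_T$ be the small solution on $[0,T]$ with entrance datum $p$ and $P^-\zeta_T(T)=P^-q$. We must solve $b_T(T)=b_q$.

For $T=3$, Lemma~\ref{basic} and \eqref{quad} give
\[
|b_3(3)-b_p|\le C(\lambda+\|p\|^2+\|q\|^2)<b_p-b_q,
\]
so $b_3(3)>b_q$.

Next let $\zeta_\infty$ be the small solution on $[0,\infty)$ with datum $p$. It satisfies \eqref{mono} on $[1,\infty)$, by the argument of Step 2. If $b_\infty$ were bounded, $\zeta_\infty$ would converge to a stationary solution $be+c$ of the truncated equation. Then $\bar be+c$ would be a rest point of $\V_\lambda$ near $y$, and there is none. Hence $b_\infty\to-\infty$.

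Lemma~\ref{basic} with $s_0=0$ bounds $|b_T(T)-b_\infty(T)|$ independently of $T$. So $b_T(T)\to-\infty$, and the intermediate value theorem gives a neck.

\smallskip\noindent
{\sc Step 4.} \emph{Comparing two necks.} Let $\zeta,\tilde\zeta$ be necks for the same $\lambda$, of lengths $T\le\tilde T$. On $[0,T-1]$ put
\[
\xi(s)=\tilde\zeta(s)-\zeta(s),\qquad \xi^*(s)=\tilde\zeta(\tilde T-s)-\zeta(T-s).
\]
Let $m=|\xi|_\rho$ and $m^*=|\xi^*|_\rho$, where $\rho=e^{-\delta s}$. We have
\[
\xi(T-1)=\xi^*(1)+\big(\tilde\zeta(T-1)-\tilde\zeta(\tilde T-1)\big),
\]
and \eqref{mono} applies to the bracket. Hence $\|\xi(T-1)\|\le K_1|b_\xi(T-1)|+Cm^*$, where $b_\xi$ is the $b$-component of $\xi$. Lemma~\ref{basic} with $K=K_1$ gives the first of the following inequalities, and reversing $s$ gives the second:
\[
m\le C(\|\Delta p\|+e^{-\delta T}m^*),\qquad m^*\le C(\|\Delta q\|+e^{-\delta T}m).
\]
Since $T$ is large,
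\begin{equation}\label{lip}
m+m^*\le C(\|\Delta p\|+\|\Delta q\|).
\end{equation}
If the data agree, then $\xi=\xi^*=0$, so $\tilde\zeta(T-1)=\tilde\zeta(\tilde T-1)$ and $T=\tilde T$ by \eqref{mono}. The length is thus the unique zero of the continuous function $b_T(T)-b_q$, which changes sign. It therefore varies continuously. This proves (a).

\smallskip\noindent
{\sc Step 5.} \emph{The linear part.} The difference $\xi$ solves $\xi'+A\xi+B\xi=0$, where $B=\int_0^1dn_\lambda(\zeta+t\xi)\,dt$. The operator $B$ is uniformly bounded, and on bounded intervals it converges to $B_0=dn_0(\uin)$.

Let $\xi_0$ be the linearized solution along $\uin$ with datum $\Delta p$. Then $\xi-\xi_0$ has zero datum and solves the linearized equation with right side $\eta=(B_0-B)\xi$. Because $|\xi|_s\le me^{\delta s}$, we have $[\eta]_{\rho^2}=o(m)$. Lemma~\ref{basic} with $\theta=2\delta$ gives
\[
\|\xi(0)-\xi_0(0)\|\le o(m)+Ce^{-\delta T}(m+\|\Delta p\|).
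\]
With \eqref{lip} and the symmetric estimate at the exit, this proves (c).
\end{proof}

\subsection{Nondegenerate Rest Points.}\label{sec:nondeg}

At a nondegenerate rest point we center the chart at the rest point of $\V_\lambda$, so that $n_\lambda(0)=0$. There is no $b$-component. Lemma~\ref{exist} gives a unique neck for every $T$ and for $\lambda$ of either sign, and Lemma~\ref{basic} gives $|\zeta|_s\le Cd(s)$.

Statements (b) and (c) hold as $(\lambda,p,q,T)\to(0,p_0,q_0,\infty)$, for necks of equal length. Indeed, \eqref{lip} is now immediate from Lemma~\ref{basic}, and Step 5 is unchanged. We may also compare necks with different $\lambda$. Then $\xi_0$ solves the linearized equation with the extra term $\Delta\lambda\,\partial_\lambda n$, and $\Delta\lambda$ is included among the data.

Taking $T=\infty$ describes the tails that converge to the rest point. They are cut out by a \emph{tail condition} $P^-\zeta(0)=\Phi_\lambda(P^+\zeta(0))$, and the analogues of (b) and (c) hold. The same applies to tails that leave the rest point.

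\section{Gluing at Deaths II: the Gluing Map.}\label{sec:match}

We now prove Proposition~\ref{death} by matching the necks with the compact parts of $\mathbf u$.

\subsection{The Matching Equations.}

Let $I_i$ be the compact interval between the two cuts of $u_i$; we may assume that $0$ is an interior point. In a chart centered at $u_i(0)$, let $\ell_i$ be the $L^2$ pairing of the value at $s=0$ with $u_i'(0)$.

The unknown is $x=(v_i)$, where $v_i$ is a path of class $E(I_i)$ near $u_i$. For $\lambda>0$, let $G_\lambda(x)=0$ denote the following system.
\begin{enumerate}
\item $v_i'+\V_\lambda(v_i)=0$ and $\ell_i(v_i)=0$ for each $i$.
\item At each break, read off data and output from the last value of $v_i$ and the first value of $v_{i+1}$. This output equals the output of the neck with these data.
\item At the two outer ends of a noncyclic chain, the tail conditions hold.
\end{enumerate}
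A solution $x$ concatenates with its necks and tails to give a flow line or closed orbit. Conversely, a solution close to $\mathbf u$ in the chain topology passes near each $u_i$, and a unique small translation achieves $\ell_i=0$ there. Its remaining parts are necks and tails. So it has $\lambda>0$, and it arises from a zero of $G_\lambda$ near $x_0=(u_i|_{I_i})$.

By Proposition~\ref{neck} and \S\ref{sec:nondeg}, as $\lambda\to0$ and $x,\tilde x\to x_0$,
\begin{equation}\label{strict}
G_\lambda(x_0)\to0,\qquad G_\lambda(\tilde x)-G_\lambda(x)=\mathcal L(\tilde x-x)+o(\|\tilde x-x\|).
\end{equation}
Here $\mathcal L=\bigoplus_i\mathcal L_i$, and $\mathcal L_i\xi$ consists of $D_{u_i}\xi$, $\ell_i\xi$ and two boundary expressions. The one at the right end is $P^-\xi-L^{\rm in}(P^++P^0)\xi$.

\begin{lemma}\label{iso}
Each $\mathcal L_i$ is an isomorphism.
\end{lemma}

\begin{proof}
A boundary expression vanishes exactly when $\xi$ extends over the adjacent tail as a solution of $D_{u_i}\xi=0$ with the growth allowed in (A3). An element of $\ker\mathcal L_i$ thus extends to a multiple of $u_i'$, and it is zero because $\ell_i(u_i')\ne0$.

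For surjectivity, note that any boundary expressions are attained by some element of $E(I_i)$. So we may assume that the prescribed ones vanish. Extend the prescribed $\eta\in F(I_i)$ by zero, solve $D_{u_i}\xi=\eta$ on $\R$ by (A3), and adjust $\ell_i\xi$ by adding a multiple of $u_i'$.
\end{proof}

\subsection{Concluding the Proof.}

By \eqref{strict}, the map $x\mapsto x-\mathcal L^{-1}G_\lambda(x)$ is a contraction of a fixed small ball about $x_0$, for all small $\lambda>0$. Its unique fixed point is continuous in $\lambda$ and tends to $x_0$. By Proposition~\ref{neck}(b), the corresponding solution tends to $\mathbf u$.

We have seen that there is no other unbroken solution near $\mathbf u$, and by (A2) there is no other broken one. This proves Proposition~\ref{death}. If a cyclic chain is a multiple cover, uniqueness shows that the glued orbit is a cover of the same degree.\qed

\section{Gluing at Births.}

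The same argument describes the stratum $\bJ_P$ at a degenerate point.

\subsection{Statement of the Gluing Theorem.}

\begin{proposition}\label{birth}
Let $u\in\bJ_P$ have an end at the degenerate point $y$. Then $\lambda$ maps a neighborhood of $u$ homeomorphically onto an interval $(-\lambda_0,0]$.
\end{proposition}

\subsection{When $u$ is Nonconstant.}

We apply Section~\ref{sec:match} to the single component $u$, with $\lambda\le0$. All that is needed is a tail condition at $y$ satisfying the analogues of (b) and (c) in Proposition~\ref{neck}. By symmetry we consider the end $s\to\infty$.

\emph{A slow end.} Use the small solution $\zeta_\infty$ with datum $p$, and the condition $P^-\zeta(0)=P^-\zeta_\infty(0)$. Steps 2 and 5 apply with no far end point, and \eqref{lip} follows directly from Lemma~\ref{basic}. By \eqref{cone}, $b_\infty$ stays above the $b$-component of $y_{\lambda-}$. By \eqref{mono}, $\zeta_\infty$ then solves \eqref{local} and converges to a rest point, which must be $y_{\lambda-}$. Conversely, the tail of any flow line near $u$ is a small solution, so it equals $\zeta_\infty$.

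\emph{A fast end.} Every positive eigenvalue of the Hessian at $y_{\lambda+}$ exceeds $3\delta$. So for $\lambda<0$, every tail converging to $y_{\lambda+}$ does so faster than $e^{-2\delta s}$, and the same is true of $u$. Substitute $\zeta=y_{\lambda+}+e^{-\delta s}\tilde\zeta$. This replaces $A$ by the invertible operator $A-\delta$. The new nonlinearity vanishes at $0$ and has Lipschitz constant $O(\epsilon)$. Thus \S\ref{sec:nondeg} applies, with a smaller exponent in place of $\delta$.

\subsection{When $u$ is Constant.}

For $\lambda<0$, let $\zeta$ be the small solution on $\R$ with $b(0)=0$. On $\R$ the cone condition is void. By \eqref{cone}, $b$ stays strictly between the $b$-components of $y_{\lambda+}$ and $y_{\lambda-}$. So $\zeta$ solves \eqref{local}, and by \eqref{scalar} it tends uniformly to $0$ with $\lambda$.

By \eqref{scalar} we also have $b'(0)>0$. Applying \eqref{cone} to $\zeta(\cdot+h)-\zeta$ shows that $b$ increases and that the inequality in \eqref{mono} holds. Hence $\zeta$ runs from $y_{\lambda+}$ to $y_{\lambda-}$. We call it the \emph{short flow line}.

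Any flow line between these points that stays near $y$ has a zero of $b$. It is therefore a translate of $\zeta$, by Lemma~\ref{exist}. This proves Proposition~\ref{birth}.\qed

\section{The Handleslide Bifurcation.}\label{sec:hs}

This section completes item (1) of the theorem and proves item (3).

\subsection{Summary of Results.}

\begin{proposition}\label{slide}
The neck length $T$ maps a neighborhood of any point of $\bT_{P,hs-s}$ or $\bT_{O,hs-s}$ homeomorphically onto an interval $(T_0,\infty]$.
\end{proposition}

\begin{proof}
Repeat Section~\ref{sec:match} with the necks of \S\ref{sec:nondeg}. The parameter is now $T$, and $\lambda$ is one of the unknowns. The proof of Lemma~\ref{iso}, with $\hat D_u$ in place of $D_u$, shows that the block of $\mathcal L$ formed by $\lambda$ and the handleslide $u$ is invertible. The block of the other component, if there is one, is invertible as before. Since $\mathcal L$ is block triangular, it is invertible.
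\end{proof}

Now let $u$ be a type II handleslide at $\lambda=0$, with both ends at $y$, and let $\tilde\lc\to\lc$ be a finite cover. Let $S$ be a small closed interval about $0$, with regular end points, that contains no death-birth and no other handleslide of energy $\le\Re$.

\begin{proposition}\label{nep}
There are arbitrarily small families $\wp_\lambda$ of vector fields on $\tilde\lc$, vanishing over $\partial S$, such that $\V_\lambda+\wp_\lambda$ has the same nondegenerate rest points as the lift of $\V_\lambda$, and such that the following hold in energy $\le\Re$.
\begin{description}
\item[(a)] The flow lines of index $\le1$ and the closed orbits of index $0$ are compact up to breaking. No flow line has negative index.
\item[(b)] Their parameterized moduli spaces are regular. The only exception is at even covers of countably many simple orbits with Floquet multiplier $-1$.
\item[(c)] There are finitely many handleslides, at distinct values of $\lambda$. At each such value there are finitely many flow lines of index $1$, and $D_v$ is onto for each of them.
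\item[(d)] Proposition~\ref{slide} and the handleslide formulae of Proposition~\ref{signs} hold.
\end{description}
\end{proposition}

Separating the lifts of $u$ can create new handleslides near their concatenations. Smallness of $\wp$ alone therefore does not give (b) and (c), and we argue by genericity. As in \S II.6.2, the perturbations are nonlocal.

\subsection{Nonequivariant Perturbations.}

Let $\mathcal K\subset S\times\tilde\lc$ consist of the rest points and of the loops on the unperturbed solutions of the kinds in (a). It is compact by (A2). Let $\mathcal O$ be a small bounded $H_3$-neighborhood of $\mathcal K$. By (A4), we may assume that its loops stay a positive distance from the spheres of Chern number zero whose area is small enough to occur as bubbles below.

Our perturbations are supported in $\mathcal O$ and have the form
\[
\wp_\lambda(\tilde z)=\sum_ia_i\,\beta_i(\lambda,\tilde z)\,V_i\circ z .
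\]
Here $z$ is the image of $\tilde z$ in $\lc$, the $\beta_i$ are smooth functions of $H_3$ loops, and the $V_i$ are smooth vertical vector fields on $T_f$, possibly depending on $\lambda$. The \emph{size} of $\wp$ is $\sum|a_i|\sup|\beta_i|\,\|V_i\|_{C^5}$. We require
\begin{equation}\label{half}
\|\wp_\lambda(\tilde z)\|_{L^2}\le\tfrac12\|\V_\lambda(z)\|_{L^2}.
\end{equation}
Then the rest points are unchanged, the action decreases strictly along nonconstant solutions, and $\int\|w'\|_{L^2}^2$ is bounded by a multiple of the energy. Solutions are smooth by the usual bootstrapping. We take $\wp=\wp^0+\wp^1$, as follows.

The term $\wp^0$ adjusts the Hessian $A$ at $y$. Choose eigenvectors for the positive and the negative eigenvalue nearest to $0$. Let $B$ be a small rank two operator that moves these two eigenvalues toward $0$, to simple eigenvalues $\mu_+$ and $-\mu_-$ with $\mu_+\ne\mu_-$. Reversing $s$ if necessary, assume $\mu_-<\mu_+$. Choose $\theta_\pm$ slightly larger than $\mu_\pm$, with $\theta_-<\mu_+$, so that $[-\theta_-,\theta_+]$ contains no other eigenvalue. These inequalities persist for $\lambda$ near $0$.

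Near each lift of $y$, put $\wp^0=\chi_1(\lambda)\chi(\|\zeta\|_{H_3}^2/r^2)B\zeta$. The cutoffs $\chi_1,\chi$ equal $1$ near $0$, and $\chi_1$ is supported inside $S$. The size of $\wp^0$ is $O(r)$, and for small $B$ it satisfies \eqref{half} with $\frac14$ in place of $\frac12$.

The term $\wp^1$ is generic. In a chart, consider the perturbations
\[
\chi(\|\zeta-\zeta_0\|_{H_3}^2)\,\phi(\lambda,\pi_N\zeta)\,V,
\]
where $\pi_N$ retains finitely many Fourier modes. We require the support to lie in $\mathcal O$, over the interior of $S$, and in a ball on which $\|\V_\lambda\|_{L^2}$ is bounded below. Let the chart run through a countable atlas, and let $\zeta_0,\chi,\phi,V$ run through countable dense sets. Let $\mathcal W$ be the Banach space of series in these perturbations with a weighted $\ell^1$ norm. We take the weights so large that all derivatives converge and that \eqref{half} holds for $\wp^1$ in the unit ball.

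Near a rest point the perturbed equation still has the form \eqref{local}. So \S\ref{sec:nondeg} and Section~\ref{sec:match} apply to it. Its linearization is joined to that of a Floer equation, through Fredholm operators, by scaling $d\wp$ to zero. So Section~\ref{sec:or} applies too. Thus (d) will follow from (a)--(c).

\subsection{Compactness.}

We use Gromov's compactness theorem for continuous almost complex structures that converge uniformly \cite{IS}: curves of bounded area and bounded topology have a subsequence converging to a stable curve, with no loss of homology. We apply it to graphs, for which an inhomogeneous term becomes part of the almost complex structure.

\begin{lemma}\label{cpt}
Let the sizes of $\wp_n$ tend to $0$, and let $w_n$ be $\wp_n$-perturbed solutions of the kinds in {\rm(a)}. Then a subsequence converges in the chain topology to an unperturbed, possibly broken, solution.
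\end{lemma}

\begin{proof}
Along $w_n$, the perturbation is a continuous inhomogeneous term that tends uniformly to $0$. Suppose first that the $w_n$ are flow lines, or closed orbits with periods bounded below. Gromov's theorem and Floer's breaking argument give an unperturbed broken solution with spheres attached. The index is the sum of the indices of the components and twice the Chern numbers of the spheres. By (A4) all these terms are nonnegative. So the spheres have Chern number zero, and by (A4) again there are none. The limit is not constant, since a homotopically trivial solution has zero energy.

It remains to exclude periods tending to $0$. In that case $w_n$ meets $\mathcal O$, for otherwise it would be unperturbed and would lie in $\mathcal K$. Say $z_n=w_n(0)$ lies in $\mathcal O$. After passing to a subsequence, $z_n\to z$ in $C^2$ and $w_n'(0)$ converges in $C^1$. Insert at $s=0$ the contractible path $\exp_{z_n}(g(s)w_n'(0))$, $0\le s\le1$, where $g(0)=g(1)=0$ and $g'(0)=g'(1)=1$.

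The resulting $C^1$ tori have periods tending to $1$, and they solve equations with continuous, uniformly convergent inhomogeneous terms. Their limit is a contractible loop in $\lc$ with spheres attached along $z$. The spheres have Chern number zero, so there are none, by the choice of $\mathcal O$. Then $w_n$ is contractible in $\lc$ and has zero energy, a contradiction.
\end{proof}

For $\wp$ of small size, the solutions in (a) therefore lie in $\mathcal O$, have uniformly bounded derivatives, have nonnegative index, and have periods bounded below. Floer's breaking argument now gives (a).

Moreover, every handleslide is close to a chain of lifts of $u$. So it joins lifts of $y$, and it lies over a value of $\lambda$ where our spectral inequalities hold. We fix $r$, and a ball in $\mathcal W$, small enough for all this.

\subsection{Transversality.}

We use the uniqueness theorem of Agmon and Nirenberg \cite{AN}: if $A_0$ is self-adjoint and $\|\xi'+A_0\xi\|\le C\|\xi\|$ on an interval, then $\xi$ vanishes everywhere or nowhere. We apply it in $H_3$, in a unitary frame, with $A_0=J_0\partial_t$.

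For the difference of two solutions, it shows that flow lines and simple closed orbits are embedded in $\tilde\lc$, and that distinct ones at the same $\lambda$ are disjoint. For the linearized equation, it shows that linearly independent solutions are independent at every $s$.

\begin{lemma}\label{generic}
For generic $\wp^1$, statement {\rm(b)} holds, the handleslides occur at distinct values of $\lambda$, and $D_v$ is onto for the index $1$ lines $v$ at those values. Moreover, for each handleslide $h$:
\begin{description}
\item[(G1)] No flow line of index $\le1$ at the parameter of $h$ approaches a lift of $y$ at the rate $O(e^{-\theta_\pm|s|})$ as $s\to\pm\infty$.
\item[(G2)] A solution of $D_h\xi=0$ that is $O(e^{\theta_\mp|s|})$ as $s\to\pm\infty$, and bounded at the other end, is a multiple of $h'$.
\end{description}
\end{lemma}

\begin{proof}
Let $w$ be a flow line or a simple closed orbit. It is embedded, so a small ball about $w(s_0)$ meets it in a short arc, and $\pi_N$ embeds that arc for large $N$. Hence the restrictions to $w$ of elements of $\mathcal W$ approximate $\varphi(s)\,V\circ w(s)$, for any $V$ and any test function $\varphi$ supported near $s_0$. These span a dense subspace of $F$, with or without exponential weights. The universal moduli spaces are therefore Banach manifolds. So are their fiber products over $S$ for pairs of distinct solutions, since these are disjoint.

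Apply the Sard-Smale theorem. Generically, flow lines and simple orbits are regular. Pairs of distinct handleslides at one parameter form a space of dimension $-1$, so there are none. Regularity of the pairs $(h,v)$ means that $D_v$ is onto. The decay excluded in (G1) lowers the index by one, which again gives dimension $-1$.

For the remaining claims we vary the linearization without moving $w$. Let $\xi_1,\dots,\xi_j$ be linearized solutions that are independent modulo $w'$. Choose $N$ so that $\pi_N$ is injective on the span of $w'(s_0)$ and the $\xi_i(s_0)$. We can then choose $\phi$ to vanish on the projected arc and to have arbitrary test functions as its derivatives in the directions $\xi_i$. The resulting variation $\dot\wp$ fixes $w$, and $d\dot\wp(\xi_i)=\varphi_i\,V\circ w$. It is a $C^1$-limit along $w$ of elements of $\mathcal W$.

Now consider a family of index $0$ operators over a universal moduli space, obtained from $D_w$ by changing the behavior allowed at the ends or around the orbit. Suppose that one of them has a kernel element $\xi\notin\R w'$, and let $\psi\neq0$ be in its cokernel. By density, $\langle\psi,d\dot\wp(\xi)\rangle\ne0$ for some variation as above. This number is the derivative of an entry of the finite-dimensional reduction $\ker\to\coker$. So the locus where the kernel keeps its dimension lies locally in a hypersurface. The noninvertible locus is thus covered by countably many hypersurfaces.

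Apply this to $(D_h,\ell)$, where $\ell$ is a functional as in Section~\ref{sec:match}, with the weights of (G2). Its index is $0$ because $\pm\mu_\pm$ are simple. Handleslides have dimension $0$, so by Sard-Smale they generically avoid the hypersurfaces. This proves (G2).

Finally, over a multiple cover of a simple orbit $w$, the operator splits into the operators $D_w$ twisted by roots of unity $\omega$. The cover is regular if $w$ is regular and the twisted operators with $\omega\ne1$ are invertible. For $\omega=-1$ the hypersurfaces generically meet the one-dimensional moduli space in a countable set. For nonreal $\omega$, the solutions ${\rm Re}\,\xi$, ${\rm Im}\,\xi$, $w'$ are independent. Then $\langle\psi,d\dot\wp(\xi)\rangle$ takes all complex values, so the locus has codimension two and is avoided. This proves (b).
\end{proof}

\subsection{Finiteness.}

By compactness and regularity, the next lemma gives (c). It thus completes the proof of Proposition~\ref{nep}.

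\begin{lemma}
No sequence $w_n$ of handleslides converges to a broken trajectory. Nor does a sequence of index $1$ lines at the parameter of a handleslide $h$.
\end{lemma}

\begin{proof}
Suppose otherwise. The components of the limit are copies of one handleslide $h$, together with one line of index $1$ in the second case. Let $s_1<\dots<s_j$ be the times at which $w=w_n$ passes the components, normalized by the functionals $\ell$. Fix a large $R_0$.

In the first case, choose $i$ with $R=s_{i+1}-s_i$ minimal. In a chart along $h$ put
\[
\xi(s)=w(s_i+s)-w(s_j+s),\qquad |s|\le R-R_0,
\]
and use the weight $e^{-\theta_-|s|}$.

In the second case, the chain begins or ends with $h$. We treat the first alternative; the other is symmetric, with $\theta_+$ in place of $\theta_-$. Put $i=1$, $R=s_2-s_1$ and
\[
\xi(s)=w(s_1+s)-h(s),\qquad s\le R-R_0,
\]
and use the weight $\min(1,e^{-\theta_-s})$.

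In both cases $(D_h,\ell)$ is invertible for the chosen weight, by (G2) and, in the first case, because $\theta_-<\mu_+$. Also $\ell\xi=0$, and $\xi$ solves a linear equation whose operator is close to $D_h$ when $R_0$ and $n$ are large. Cut $\xi$ off near the ends of its interval. The error has weighted norm $O(e^{-\theta_-R})$, so
\[
\|\xi(R-t)\|\le Ce^{-\theta_-t}\qquad(R_0+1\le t\le R),
\]
with $C$ independent of $n$. As $n\to\infty$ with $t$ fixed, $\xi(R-t)$ tends to the coordinate of $v(-t)$, where $v$ is the $(i+1)$-st component. This contradicts (G1).
\end{proof}

\section{Orientation and Signs.}\label{sec:or}

We construct the orientations and prove item (2) of the theorem.

\subsection{Conventions and Statement.}

The line $\det D=\Lambda^{\rm top}\ker D\otimes(\Lambda^{\rm top}\coker D)^*$ is graded by the index, and factors are permuted with the Koszul sign. Adjacent factors $v\otimes(Dv)^*$ cancel. Adding a real variable multiplies $\det D$ by $\R$ on the right. These are the conventions of \S II.7.1. An oriented invertible operator $D$ has a sign, $\sign D$.

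The sign of a regular flow line $u$ of index $1$ compares $u'$ with the orientation of $\ker D_u$. For a handleslide we use $\hat D_u$ instead. For a closed orbit $w$ we use the operator $(\xi,\varrho)\mapsto D_w\xi-\varrho w'$, where $\varrho$ varies the period.

A parameterized moduli space is oriented so that $w'$, followed by a positive tangent vector, orients the kernel of the parameterized operator. Where $w$ is regular for fixed $\lambda$, this is the orientation $\sign(w)\,d\lambda$.

Orientations for flow lines are \emph{coherent} if they are compatible with gluing. Orientations for closed orbits are \emph{grading-compatible} if, for invertible $A$, the operator $\partial_s+A$ on a torus has sign $(-1)^{\ind A}$. As in Part I, complex-linear $A$ have even index.

\begin{proposition}\label{signs}
There are coherent and grading-compatible orientations with the following properties. Let $\epsilon_y$ be the sign of the short flow line at $y$, and let $w$ be the glued solution.
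\begin{description}
\item[(a)] Near $u\in\bJ_P\cup\bJ_O$, we have $\sign w=\sign u$.
\item[(b)] Near $\{u_0,\dots,u_{k+1}\}\in\bT_{P,db}$, we have $\sign w=(-\epsilon_y)^{k+1}\prod_i\sign u_i$.
\item[(c)] Near $\{u_1,\dots,u_k\}\in\bT_{O,db}$, we have $\sign w=(-1)^{\ind_-y}(-\epsilon_y)^k\prod_i\sign u_i$.
\item[(d)] Let $u$ be a handleslide. As boundary points, $\{v,u\}$ and $\{u,v\}$ in $\bT_{P,hs-s}$ have signs $-\sign v\sign u$ and $\sign u\sign v$. If $u$ has both ends at $y$, the point $\{u\}\in\bT_{O,hs-s}$ has sign $-(-1)^{\ind y}\sign u$.
\end{description}
In {\rm(a)--(c)} the solution $w$ is regular for fixed $\lambda$. In {\rm(d)} it is regular in the parameterized sense, and $T$ is a smooth coordinate.
\end{proposition}

\subsection{Linear Gluing.}

We need only the standard linear gluing, with invertible asymptotic operators.

\begin{lemma}\label{lin}
Take a finite, cyclic or doubly infinite chain of operators $D_i$, drawn from a finite list, whose asymptotic operators are invertible and match. Add finitely many real variables and finitely many compactly supported functionals to $\bigoplus D_i$, and suppose that the result is invertible. Then, for long necks, the same augmentation of the glued operator is invertible. So is every operator within a fixed small distance of it.
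\end{lemma}

\begin{proof}
Choose slowly varying cutoffs with $\sum\chi_i^2=1$, and put $\iota\xi=(\chi_i\xi)$. Then $\iota^*\iota=1$, and $\iota$ and $\iota^*$ intertwine the two augmented operators up to errors that tend to $0$ as the necks lengthen. If $G$ is the given inverse, then $\iota^*G\iota$ is an approximate two-sided inverse.
\end{proof}

After adding variables to make $\bigoplus D_i$ onto, the functionals identify its kernel with that of the glued operator. This defines the gluing isomorphism of determinant lines, both for joining two operators and for closing one up. It is continuous in families and associative \cite{FH}.

If $w$ converges to $\{u_i\}$ in the chain topology, then $D_w$ differs from the gluing of the $D_{u_i}$ by an operator whose norm tends to $0$. No rate of convergence is needed for this.

\subsection{Orienting Moduli Spaces.}

This is the construction of Floer and Hofer \cite{FH}. Cauchy-Riemann operators on a given bundle with given asymptotic operators form a contractible space, so their determinant line is orientable. On a torus, and on a cylinder with a fixed invertible complex-linear $A_*$ at both ends, we orient it by deforming to a complex-linear operator. These \emph{complex orientations} are compatible with gluing.

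On a torus, the nonzero Fourier modes of $\partial_s+A$ in $s$ are always invertible, and the zero mode is $A$. So the sign changes exactly when an eigenvalue of $A$ crosses $0$. The complex orientation is therefore grading-compatible.

Along a branch $\mathbf x$ of rest points, take the Hessians, shifted by $\mp\delta$ near an end where $\mathbf x=\mathbf y_\pm$. They form a path of invertible operators. After conjugation by the weight, they are the asymptotic operators of the weighted operators in (A3).

Choose an orientation $o_{\mathbf x}$ for the operators from this path to $A_*$. Let $o_{\mathbf x}^{-1}$ orient the operators in the opposite direction, so that $o_{\mathbf x}^{-1}\#o_{\mathbf x}$ is the complex orientation. For $w$ running from $\mathbf x$ to $\mathbf z$, orient $D_w$ by requiring $o_{\mathbf x}^{-1}\#D_w\#o_{\mathbf z}$ to have the complex orientation.

By associativity, $o_{\mathbf x}\#o_{\mathbf x}^{-1}$ is the orientation in which the constant operator $\partial_s+A$ has sign $+1$. It follows that our orientations are coherent.

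We also record a rule for closing up. Let $D$ have index $0$ and the same asymptotic operator $A$ at both ends. Its bundle is then trivial, so $D$ deforms to $\partial_s+A$. By continuity and grading compatibility,
\begin{equation}\label{close}
\text{closing up $D$ multiplies its orientation by }(-1)^{\ind A}.
\end{equation}

\subsection{The Signs.}

Let $\psi$ be a smooth function equal to $\delta|s|$ for $|s|\ge1$. The weighted operator at the constant solution $y$ is $D_y=\partial_s+A+\psi'$. It is onto, with kernel spanned by $e^{-\psi}e$. Let $\epsilon_y$ be the sign of this vector.

\medskip\noindent{\sc (a) Signs for $\bJ$.} Over $\partial\Lambda$ the claim follows from continuity. At a birth, conjugate $D_w$ by the weight used for $u$. This shifts each small asymptotic eigenvalue away from $0$, so it affects neither regularity nor sign. The conjugated operators converge in norm to the weighted $D_u$, because $w\to u$ uniformly. This proves (a) for nonconstant $u$. For the short flow line we have $b'>0$, so its sign is $\epsilon_y$.

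\medskip\noindent{\sc (b) Signs for $\bT_{P,db}$.} The operator $D_u+\delta$ is conjugate to $D_u$ acting on sections of size $e^{\delta s}$. For $u_0$, it is onto with kernel spanned by $e^{-\delta s}u_0'$.

Let $u$ be one of the other components, so that its negative end is slow. Requiring exponential decay there lowers the index to $0$ and removes $u'$ from the kernel. Hence $D_u+\delta$ is invertible. We claim that
\begin{equation}\label{shift}
\sign(D_u+\delta)=-\epsilon_y\sign u.
\end{equation}
For every $R$, the operator $D_u+\psi'(s+R)$ is a weighted operator for $u$, with kernel spanned by $e^{-\psi(s+R)}u'$. For large $R$ it is close to the gluing of $D_y$ and $D_u+\delta$. At $s=-R$ this kernel vector pairs negatively with $e$, because $b'<0$. So it corresponds to $-e^{-\psi}e$, and coherence gives \eqref{shift}.

Now $D_w+\delta$ is close to the gluing of the operators $D_{u_i}+\delta$, whose asymptotic operators are invertible. By Lemma~\ref{lin} it is onto, and its kernel vector $e^{-\delta s}w'$ corresponds to $e^{-\delta s}u_0'$. The shift crosses no eigenvalue at the outer ends. Hence $w$ is regular, and
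\[
\sign w=\sign u_0\prod_{i\ge1}\sign(D_{u_i}+\delta).
\]
With \eqref{shift}, this is (b).

\medskip\noindent{\sc (c) Signs for $\bT_{O,db}$.} By Lemma~\ref{lin}, \eqref{close} and \eqref{shift}, the operator $D_w+\delta$ is invertible, and its sign is the right side of (c).

To remove the shift, lift $w$ to $\R$, with a copy of $u_1$ centered at $0$. Then $D_w+\psi'$ is close to an infinite gluing. The pieces on the right are the $D_{u_i}+\delta$. Those on the left are the $D_{u_i}-\delta$, which are invertible for the symmetric reason. The middle piece is the weighted $D_{u_1}$. By Lemma~\ref{lin}, every solution of $D_w\xi=0$ on $\R$ that grows at a rate less than $\delta$ is a multiple of $w'$.

This has three consequences on the torus. First, $\ker D_w=\R w'$. Second, $w'$ is not in the image of $D_w$, since $D_w\xi=w'$ would give the solution $\xi-sw'$ of linear growth. Third, $D_w+t$ is invertible for $0<t<\delta$, since a kernel element $\xi$ would give the solution $e^{ts}\xi$.

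So $w$ is regular. Write the orientation of $\det D_w$ as $\sigma\,w'\otimes(w')^*$. Since $(D_w+t)w'=tw'$, we have $\sigma=\sign(D_w+t)=\sign(D_w+\delta)$. We also have $\sigma=\sign w$: moving the variable $\varrho$ past $(w')^*$ costs one sign, and its image $-w'$ costs another. This proves (c).

\medskip\noindent{\sc (d) Signs for $\bT_{hs-s}$.} On the neck, $Y$ decays exponentially away from the ends, by \S\ref{sec:nondeg}. So Lemma~\ref{lin} applies to $\hat D_w$.

For a chain $\{u_1,u_2\}$, it shows that $\hat D_w$ is onto and identifies its kernel with $\R u_1'\oplus\R u_2'$. Increasing $T$ translates the second component to the right. So $w'$ corresponds to $u_1'+u_2'$ and $\partial_T$ to $-u_2'$, and $w'\wedge\partial_T$ corresponds to $-u_1'\wedge u_2'$. Since $D_v$ has odd index,
\[
\det D_v\otimes\det D_u\otimes\R_\lambda=\det D_v\otimes\det\hat D_u,\qquad
\det D_u\otimes\det D_v\otimes\R_\lambda=-\det\hat D_u\otimes\det D_v.
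\]
The outward direction is $\partial_T$, so the first two formulae of (d) follow.

For a closed orbit, Lemma~\ref{lin} and \eqref{close} show that $\hat D_w$ is onto, with kernel oriented by $(-1)^{\ind y}\sign(u)\,w'$. The parameterized moduli space is oriented by
\[
\det D_w\otimes\R_\varrho\otimes\R_\lambda=-\det\hat D_w\otimes\R_\varrho,
\]
and $\varrho$ increases with $T$. This gives the last formula. It completes the proof of Proposition~\ref{signs}, and of the theorem.\qed

\begin{remark}\label{rem:eps}
With $\epsilon_y=1$, formulae (b) and (c) are Lemmas II.7.3.4 and II.7.3.5. Reversing $o_{\mathbf x}$ changes $\epsilon_y$ exactly at the ends of the branch $\mathbf x$. Along an arc of rest points we can therefore make every $\epsilon_y$ equal to $1$. Along a closed curve we can do so if and only if the product of the $\epsilon_y$ is $1$.

There is no reason for this product to be $1$. In Morse theory one can slide the feet of a 1-handle until it is reversed, and then cancel it against the 0-handle with which it was born. For the invariance of $I_F$ this is harmless, because $\Lambda$ can be subdivided.
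\end{remark}

\begin{remark}\label{rem:sign}
Suppose that $\lambda$ tends to $0$ with nonzero derivative as $T\to\infty$. The boundary sign in (d) is then $-\sign\lambda\,\sign w$. Our formula for closed orbits becomes Lemma II.7.3.3, and our two formulae for flow lines become Lemma II.7.3.2 with the opposite overall sign. The difference is the minus sign in $\partial_T\,u(s-T)=-u'(s-T)$.

As a check, take a saddle loop on a surface that sheds an attracting closed orbit on one side of $\lambda=0$. On the other side, the loop continues along the second unstable branch, giving a flow line whose sign is opposite to that of the branch. The printed Lemmas II.7.3.2 and II.7.3.3 would then give the orbit the sign $-1$. Our formulae give $+1$, which is the sign that Lemma II.7.3.5 assigns to an attracting orbit.
\end{remark}

\end{document}
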